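\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,float}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\intercal}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Filter}{\textnormal{\textsc{Filter}}}
\newcommand{\Halve}{\textnormal{\textsc{Halve}}}

\title{Optimal Local Computation of the Top Eigenvector\\ of Bounded Entry Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the query complexity of locally approximating the top eigenvector of a symmetric matrix $A\in[-1,1]^{n\times n}$ to additive error $\eps n$. We give a non-adaptive, $\poly(1/\eps)$-time algorithm which makes $O(1/\eps^4)$ preprocessing queries and $O(1/\eps^2)$ queries per coordinate, with no assumption on the spectrum and no logarithmic factors. The previous bounds for general matrices, due to Menand and Waingarten~\cite{MW26}, were $\tilde O(1/\eps^{20/3})$ and $\tilde O(1/\eps^{10/3})$. Our result resolves their question on ``negative eigenvalue interference.''

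The per-coordinate bound matches a known lower bound. We show that the preprocessing bound is optimal as well: even an adaptive algorithm needs $\Omega(1/\eps^4)$ queries to answer its first coordinate. As an application, the adaptive query complexity of approximating max-cut in dense graphs is $\Theta(1/\eps^4)$, improving a recent $\Omega(1/\eps^3)$ lower bound of He~\cite{He26}.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many spectral algorithms need only a few coordinates of an eigenvector at a time. To decide on which side of a spectral cut a vertex lies, for instance, one looks at a single coordinate. A local computation algorithm~\cite{RTVX11,ARVX12} returns such coordinates on demand, consistently with one global vector, while reading little of the input. In the \emph{bounded-entry model}~\cite{BLWZ19}, the input is a symmetric $n\times n$ matrix $A$ with $\|A\|_\infty\le1$, accessed entry by entry, and errors are measured on the scale $\eps n$. The eigenvalues of $A$ can be estimated to this accuracy with $\tilde O(1/\eps^4)$ queries~\cite{SW25} (improving on~\cite{BDDMR24}).

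Menand and Waingarten~\cite{MW26} gave local access to a vector whose Rayleigh quotient is within $\eps n$ of the largest eigenvalue $\lambda_{\max}(A)$. They lift the top eigenvector of a random principal submatrix to $\R^n$. If $\|A\|_2=O(\lambda_{\max}(A))$, this takes $\tilde O(1/\eps^4)$ preprocessing queries and $\tilde O(1/\eps^2)$ queries per coordinate. With large negative eigenvalues their bounds rise to $\tilde O(1/\eps^{20/3})$ and $\tilde O(1/\eps^{10/3})$, and they ask whether this loss can be avoided. They also prove that $\Omega(1/\eps^2)$ queries per coordinate are needed, but that argument does not address preprocessing.
\begin{quote}
What is the query complexity of locally approximating the top eigenvector of an arbitrary bounded-entry symmetric matrix?
\end{quote}

\subsection{Our Contributions}

We answer this question up to constant factors.

\begin{theorem}[Main Upper Bound]\label{thm:main}
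There is a randomized local computation algorithm which, given $\eps\in(0,1)$ and query access to any symmetric $A\in[-1,1]^{n\times n}$, has the following properties.
\begin{itemize}
\item It makes $O(1/\eps^4)$ non-adaptive queries in preprocessing, which also produces a number $\hat\lambda$. It then makes $O(1/\eps^2)$ non-adaptive queries to output any coordinate of a vector $x\in\R^n$.
\item With probability at least $0.99$, we have $x\ne0$, $|\hat\lambda-\lambda_{\max}(A)|\le\eps n$, and
\[ \|Ax-\lambda_{\max}(A)\,x\|_2\le\eps n\,\|x\|_2. \]
In particular, $x^\T Ax/\|x\|_2^2\ge\lambda_{\max}(A)-\eps n$.
\end{itemize}
The running time is $\poly(1/\eps)$.
\end{theorem}

\begin{theorem}[Main Lower Bound]\label{thm:lb}
Let $\eps\le1/100$ and $n\ge C/\eps^2$ for a large enough constant $C$. Consider a possibly adaptive local computation algorithm making $q_p$ preprocessing queries and $q_q$ queries per coordinate. Suppose that on every symmetric $A\in[-1,1]^{n\times n}$ with $\|A\|_2=\lambda_{\max}(A)$, its output has Rayleigh quotient at least $\lambda_{\max}(A)-\eps n$ with probability at least $2/3$. Then $q_p+q_q=\Omega(1/\eps^4)$.
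\end{theorem}

Writing down the whole vector requires $\Omega(n/\eps^2)$ queries~\cite{MW26,BMR26}, so $q_q=\Omega(1/\eps^2)$ whenever $q_p$ is independent of $n$. Hence both bounds of Theorem~\ref{thm:main} are optimal. We have not tried to optimize the constants in Theorem~\ref{thm:main}, which are large.

\subsection{Applications to Eigenvalue Estimation and Max-Cut}

The proof of Theorem~\ref{thm:lb} shows that adaptive queries do not help to detect a weak rank-one spike. This settles two estimation problems, the second in the dense graph model of~\cite{GGR98}.

\begin{corollary}\label{cor}
For $\eps$ and $n$ as in Theorem~\ref{thm:lb}, the following tasks have adaptive query complexity $\Theta(1/\eps^4)$, for success probability $2/3$:
\begin{itemize}
\item estimating $\lambda_{\max}(A)$ to within $\eps n$, for symmetric $A\in[-1,1]^{n\times n}$;
\item estimating the maximum cut of an $n$-vertex graph to within $\eps n^2$, from its adjacency matrix.
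\end{itemize}
\end{corollary}

For max-cut, only the lower bound is ours. The upper bound is due to He~\cite{He26} (see also~\cite{BW26}), who proved a matching lower bound for non-adaptive algorithms and an $\Omega(1/\eps^3)$ bound for adaptive ones.

\paragraph{Related Work.} Bhattacharjee, Musco and Rutkowski~\cite{BMR26} analyze essentially the same lift as~\cite{MW26} under the residual guarantee used in Theorem~\ref{thm:main}. For general matrices they use $\tilde O(\log^2n/\eps^8)$ preprocessing queries and $\tilde O(\log n/\eps^4)$ queries per coordinate. These improve to $\tilde O(\log^2n/\eps^4)$ and $\tilde O(\log n/\eps^2)$ for the eigenvalue of largest magnitude. They also give a Nystr\"om method which uses $\tilde O(\log n/\eps^2)$ columns of any bounded-entry matrix, but it is not local. Their general results cover all outlying eigenvectors, whereas we treat only the top one.

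For eigenvalue estimation, \cite{SW25} observe an $\tilde\Omega(1/\eps^4)$ non-adaptive lower bound. Menand, Waingarten and Woodruff~\cite{MWW26} study the row-norm sampling model with error $\eps\|A\|_F$, where they show that estimating all eigenvalues takes $\Omega(\log(1/\eps)/\eps^4)$ queries. As they note, this lower bound does not apply to the bounded-entry model, for which they sketch an $O(\log(1/\eps)/\eps^4)$ upper bound for eigenvalues.

\subsection{Technical Overview}

\subsubsection{Upper Bound}

Let $K=A/n$, let $a_j$ be the $j$-th column of $A$, and suppose we have guessed a value $\Lambda$ just above $\lambda_{\max}(K)$. We look for a combination $x$ of $O(1/\eps^2)$ random columns whose \emph{energy} $\langle x,(\Lambda I-K)x\rangle$ is small relative to $\|x\|^2$.

\paragraph{Filtering.} Our basic step is a version of Oja's iteration~\cite{Oja82}: draw a fresh index $j$ and set $x\leftarrow(1-\gamma\Lambda)x+\gamma\,x(j)\,a_j$. (A related iteration is used for PSD testing in~\cite{NSW22}.) In expectation this applies $I-\gamma(\Lambda I-K)$, so the more negative an eigenvalue is, the faster it is damped. This is how we remove negative eigenvalue interference. However, $t$ steps cost about $t^2$ queries, and our budget only pays for amplifying the top eigenvector by a constant factor. The iteration can clean up a good vector, but we need another way to find one.

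\paragraph{Halving.} We maintain a \emph{subspace} of column combinations which contains a vector of low energy, and we repeatedly halve its dimension. This is a matrix analogue of median elimination for bandits~\cite{EMM06}. Each round estimates the energy form on the subspace, keeps the best quarter of its eigenvectors, and compresses the others by a Gaussian sketch (in the spirit of~\cite{HMT11}). The analysis needs the estimate to be accurate only on one fixed vector and on average over a basis. Both are second-moment conditions, so we avoid the logarithmic losses of matrix Chernoff bounds. Later rounds sample more rows, so their errors decay geometrically. They also read those rows much more sparsely, so their costs decay geometrically too. Sparse reading is harmless because little of its noise falls in a low-dimensional subspace.

\paragraph{Clipping.} Large negative eigenvalues make the obvious estimator of the energy too noisy. We therefore estimate a \emph{clipped} energy, which caps the penalty on each eigenvalue. Halving nearly preserves the minimum clipped energy. A short run of the iteration then turns low clipped energy back into low true energy.

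\subsubsection{Lower Bound}

We use the planted distribution of~\cite{MW26}, in which $A_{ij}$ is a random sign with mean $\beta\sigma_i\sigma_j$ for a hidden $\sigma\in\{-1,1\}^n$ and $\beta=\Theta(\eps)$. For a \emph{fixed} graph of $q$ queries, the second moment of the likelihood ratio is the sum of $\beta^{2|F|}$ over subgraphs $F$ with even degrees, as in the high-temperature expansion of~\cite{ALR87}. There are at most $(2q)^{m/2}$ cycles of length $m$, so the sum is close to $1$ when $\beta^2\sqrt q$ is small.

For an adaptive algorithm we obtain a similar sum, in which each $F$ carries a random weight. Hypercontractivity bounds the fourth moment of the weight of any subgraph that is \emph{selected online}, as the queries are made. By H\"older's inequality, it then suffices to design one online rule which selects the cycles of the final query graph with large enough probabilities. We build such a rule by splitting paths recursively at their last-queried edge.

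\section{Preliminaries}

\subsection{Local Computation Algorithms}

We use the model of~\cite{MW26}. The algorithm has query access to $A$ and a shared random tape. It runs a preprocessing phase which does not depend on the requested index. Then, given $i\in[n]$, it runs a query phase and outputs $x(i)$. For a fixed tape, the answers form a single vector $x\in\R^n$. As in~\cite{MW26}, we disregard issues of numerical precision.

For $f,g\in\R^n$, let $\langle f,g\rangle=\frac1n\sum_if(i)g(i)$ and $\|f\|^2=\langle f,f\rangle$. Adjoints of maps into $\R^n$ refer to this inner product and are written $X^*$. We write $|\cdot|$ for the usual Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius and trace norms of matrices. Let $K=A/n$ and $\lambda=\lambda_{\max}(K)$. For uniform $j\in[n]$, the columns $a_j$ of $A$ satisfy
\begin{equation}\label{eq:basic}
\|a_j\|\le1,\qquad\langle a_j,f\rangle=(Kf)(j),\qquad\E_j[f(j)a_j]=Kf,\qquad\text{and}\qquad\|K\|\le1 .
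\end{equation}

\begin{definition}[Combinations and Evaluations]
Let $J=(j_1,j_2,\dots)$ be a finite list of indices, possibly with repeats. A vector $c\in\R^{|J|}$ represents $x_c=\sum_kc_ka_{j_k}$. When the list is extended, we pad $c$ with zeros. A \emph{$p$-evaluation} of $c$ at $i\in[n]$ is
\[ \tilde x_c(i)=\frac1p\sum_kb_kA_{i,j_k}c_k, \]
where the \emph{mask} $b$ has independent Bernoulli$(p)$ entries. It costs $p|J|$ queries in expectation, has mean $x_c(i)$, and has variance at most $\rho|c|^2$, where $\rho=1/p-1$. A single mask serves all $c$ at once, so an evaluation is a random linear function of $c$.
\end{definition}

\subsection{Randomized Linear Algebra}

The first fact follows from Hoeffding's inequality and a union bound over two $1/4$-nets, as in~\cite[Section 4.4]{Ver18}.

\begin{fact}\label{fact:net}
Let $\Xi$ have independent mean-zero entries bounded by $b$ in magnitude, and let $P,Q$ be fixed matrices of rank at most $r$. Then $\E\|P^\T\Xi Q\|=O(b\sqrt r\,\|P\|\|Q\|)$.
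\end{fact}

The next lemma replaces a subspace embedding. Using the Sherman--Morrison formula to avoid logarithmic factors follows~\cite{MR22}.

\begin{lemma}\label{lem:inverse}
Let $P\succ0$, and let $w,w_1,\dots,w_r$ be i.i.d.\ vectors which always satisfy $w^\T P^{-1}w\le\omega$. Then
\[ \E\Big[\Big(P+\frac1r\sum_kw_kw_k^\T\Big)^{-1}\Big]\preceq(1+\omega/r)\,\big(P+\E[ww^\T]\big)^{-1}. \]
\end{lemma}

\begin{proof}
Let $Y=\E[ww^\T]/(r+\omega)$. For any fixed $P'\succeq P$, the Sherman--Morrison formula gives
\[ \E[(P'+ww^\T/r)^{-1}]\preceq P'^{-1}-P'^{-1}YP'^{-1}\preceq(P'+Y)^{-1}, \]
where the last step uses $I-Z\preceq(I+Z)^{-1}$ for $Z\succeq0$. Replacing the $r$ random terms by $Y$ one at a time bounds the expectation by $(P+rY)^{-1}$, which implies the lemma.
\end{proof}

\section{Local Computation Algorithm for the Top Eigenvector}

Let $B$ be a sufficiently large integer constant. Throughout the analysis, $\lesssim$ and $O(\cdot)$ hide constants \emph{independent of $B$}, except in bounds on queries and time. We will achieve error $2B^5\eps n$, and Theorem~\ref{thm:main} follows by rescaling $\eps$. We may assume that $1/\eps\ge100$ is an integer. We may also assume $n\ge1/\eps^2$, since otherwise we can read all of $A$. Let $s=B/\eps^2$.

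A \emph{guess} is a multiple $\Lambda$ of $\eps/B$ lying in $[\eps,1]$. For a guess $\Lambda$, let $\kappa=\Lambda^2/\eps^2\ge1$.

\begin{definition}[Runs]
A \emph{$(\tau,m,p)$-run} has step size $\gamma=\tau/m$ and starts from $c_0=c$. For $t=0,\dots,m-1$, it draws a uniform index $j\in[n]$, takes a fresh $p$-evaluation of $c_t$ at $j$, appends $j$ to the list, and sets
\[ c_{t+1}=\big((1-\gamma\Lambda)c_t,\ \gamma\,\tilde x_{c_t}(j)\big). \]
Each $c_t$ is linear in $c$, so one run applies to a whole subspace of starting points.
\end{definition}

The two subroutines in Figure~\ref{fig:sub} take a subspace $V\subseteq\R^{|J|}$ and a parameter $L\ge1$ which controls their accuracy. The algorithm is in Figure~\ref{fig:main}.

\begin{figure}[H]
\begin{framed}
\noindent In both subroutines, $\tau=1/(\Lambda L^4)$.

\medskip\noindent$\Filter(V,L)$. Let $T=\lceil1/(\eps^2L)\rceil$. Perform a $(\tau,T,1)$-run, keeping the $T$ new indices in $J$. Draw $t\in\{0,\dots,T-1\}$ uniformly and return $\{c_t:c\in V\}$.

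\medskip\noindent$\Halve(V,L)$. Let $d=\dim V$, $m=\lceil L^7/\eps^2\rceil$, $m'=\lceil L^{11}/\eps^2\rceil$ and $\Delta=\eps/\sqrt L$. If $d\eps^2\le L^{-100}$, let $p=L^{-15}$ and $p'=L^{-19}$. Otherwise, let $p=p'=1$.
\begin{enumerate}
\item Perform a $(\tau,m,p)$-run, extending $J$ only for the duration of this call. Let
\[ z(c)=\frac{2}{\tau(m+1)}\sum_{t=1}^m(c-c_t). \]
\item A \emph{sampled inner product} is $[c,c']=\frac1{m'}\sum_{k=1}^{m'}\tilde x_c(i_k)\,\tilde x_{c'}(i_k)$, with independent uniform rows $i_k$ and $2m'$ independent $p'$-evaluations. Draw two independent sampled inner products, and define quadratic forms on $V$ by
\[ \hat N(c)=[c,c]_1+\kappa|c|^2,\qquad\hat H(c)=[c,z(c)]_2+\eps\kappa|c|^2 . \]
\item Find a basis $\psi_1,\dots,\psi_d$ of $V$ which is orthonormal for $\hat N$ and diagonalizes $\hat H$, with values $\theta_1\le\dots\le\theta_d$. (If $\hat N$ is not positive definite, use $|c|^2$ in its place.)
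\item If $d\le L^{1/4}$, return the span of $\psi_1$. Otherwise, let $k=\lfloor d/4\rfloor$ and return the span of $\psi_1,\dots,\psi_k,g_1,\dots,g_k$, where
\[ g_j=\sum_{i>k}\frac{\sigma_{ij}}{\sqrt{w_i}}\,\psi_i,\qquad w_i=\theta_i-\theta_k+\Delta, \]
and the $\sigma_{ij}$ are independent standard Gaussians.
\end{enumerate}
\end{framed}
\caption{The Subroutines}\label{fig:sub}
\end{figure}

\begin{figure}[H]
\begin{framed}
\noindent\textbf{Preprocessing Phase.} Do the following for every guess $\Lambda$, using the same random indices and masks for all guesses.
\begin{enumerate}
\item Draw a list $J$ of $s$ independent uniform indices, and let $V=\Filter(\R^s,B^{1/8})$.
\item\label{ln:loop} For $\ell=0,1,\dots$, while $\dim V>1$, let $L=B\cdot2^{\ell/200}$ and $V\leftarrow\Filter(\Halve(V,L),L)$.
\item\label{ln:avg} Let $c$ span $V$, and let $T=1/\eps^2$. Perform a $(2/(B\eps),2T,1)$-run from $c$, and let $\bar c=\frac1T\sum_{t=T}^{2T-1}c_t$.
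\item\label{ln:test} Let $r=B^2/\eps^2$ and draw $2r$ independent uniform rows $i_k,i'_k$. The guess \emph{passes} if
\[ \frac1r\sum_{k=1}^rx_{\bar c}(i_k)^2\ \ge\ \frac1{10}\Big(\kappa|c|^2+\frac1r\sum_{k=1}^rx_c(i'_k)^2\Big). \]
\end{enumerate}
Store $\bar c$ and $\hat\lambda=\Lambda n$ for the largest passing guess. If no guess passes, let $\hat\lambda=0$.

\medskip\noindent\textbf{Query Phase.} On input $i$, read $A_{ij}$ for all $j$ in the final list and output $x(i)=x_{\bar c}(i)$. If no guess passed, output $x(i)=\mathbf 1\{i=1\}$ instead.
\end{framed}
\caption{The Local Computation Algorithm}\label{fig:main}
\end{figure}

\paragraph{Query Complexity.} The map $c\mapsto c_t$ is injective, so $\Filter$ preserves dimension. Almost surely, $\Halve$ returns a subspace of dimension exactly $1$ or $2\lfloor d/4\rfloor$. Thus the dimensions, and with them all sample sizes and rates, are fixed in advance and do not depend on $\Lambda$. It follows that all guesses make the same non-adaptive queries.

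Round $\ell$ of Line~\ref{ln:loop} has $d\le s2^{-\ell}$, so there are at most $\log_2s$ rounds. The calls to $\Filter$ add at most $O(1/\eps^2)+\log_2s+1\le s$ indices in total. Hence $|J|\le2s$ until Line~\ref{ln:avg}. So the query phase makes $O(1/\eps^2)$ queries, and the preprocessing outside $\Halve$ makes $O(1/\eps^4)$.

A call to $\Halve$ makes at most $(pm+4p'm')(2s+m)$ queries in expectation. This is $O(1/(L\eps^4))$ when $d\eps^2\le L^{-100}$, and these costs form a geometric series. Since $d\eps^2\le B2^{-\ell}$ and $L^{-100}=B^{-100}2^{-\ell/2}$, there are only constantly many other calls, each with bounded $L$. The expected total is therefore $O(1/\eps^4)$. Aborting at $1000$ times this bound gives a worst-case guarantee and adds at most $0.001$ to the failure probability. There are at most $B/\eps$ guesses and $L\le Bs^{1/200}$, so the running time is $\poly(1/\eps)$.

\section{Analysis of the Algorithm}

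\subsection{Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:start}, \ref{lem:filter} and~\ref{lem:halve}}

Fix a guess $\Lambda\ge\lambda$ and let $G=\Lambda I-K$, so that $0\preceq G\preceq2I$. We measure the size of a combination by
\[ N(c)=\|x_c\|^2+\kappa|c|^2 . \]

We first record how a run behaves. Every run in the algorithm has $\gamma\le\eps$. Write $x_t=x_{c_t}$ and $M=I-\gamma G$, so that $0\preceq M\preceq I$. By (\ref{eq:basic}),
\begin{equation}\label{eq:step}
x_{t+1}=Mx_t+\gamma\xi_t,\qquad\text{where }\xi_t=\tilde x_{c_t}(j)\,a_j-Kx_t .
\end{equation}
The $\xi_t$ are martingale differences, so their contributions to second moments add. For any fixed linear map $F$ into a Euclidean space, bounding the variance by the second moment gives
\begin{equation}\label{eq:var}
\E\big[\|F\xi_t\|^2\ \big|\ \text{steps before }t\big]\le\E_j\big[(x_t(j)^2+\rho|c_t|^2)\,\|Fa_j\|^2\big].
\end{equation}
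In particular, one step increases $N$ in expectation by at most $(1+\kappa)\gamma^2(\|x_t\|^2+\rho|c_t|^2)\le2\gamma^2\max\{\kappa,\rho\}N(c_t)$. Therefore,
\begin{equation}\label{eq:stable}
\gamma^2m\max\{\kappa,\rho\}\le1\qquad\Longrightarrow\qquad\E N(c_t)\lesssim N(c)\quad\text{for all }t\le m .
\end{equation}

\begin{definition}[Energies and Potentials]
For $L\ge1$ and $\tau=1/(\Lambda L^4)$, let $\varphi(g)=\int_0^ge^{-\tau u}\,du$, which satisfies
\begin{equation}\label{eq:clip}
\tfrac12\min\{g,1/\tau\}\le\varphi(g)\le\min\{g,1/\tau\}\qquad\text{for }g\ge0 .
\end{equation}
The \emph{energy} and the \emph{clipped energy} of $c$ are
\[ H(c)=\langle x_c,Gx_c\rangle+\eps\kappa|c|^2,\qquad H_L(c)=\langle x_c,\varphi(G)x_c\rangle+\eps\kappa|c|^2 . \]
Let $\Phi(V)=\min\big\{1,\ \frac2\eps\min_{0\ne c\in V}H(c)/N(c)\big\}$, and define $\Phi_L(V)$ in the same way from $H_L$.
\end{definition}

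Call a guess \emph{correct} if $\eps\le\lambda\le\Lambda\le\lambda+\eps/B$. A correct guess exists whenever $\lambda\ge\eps$. The next three lemmas concern a correct guess.

\begin{lemma}\label{lem:start}
For the initial list $J$, we have $\E\,\Phi_{B^{1/8}}(\R^s)\lesssim B^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:filter}
For any fixed $J$, $V$ and $L\ge1$, we have $\E\,\Phi(\Filter(V,L))\le\Phi_L(V)+O(L^{-2})$.
\end{lemma}

\begin{lemma}\label{lem:halve}
For any fixed $J$, $V$ and $L\ge B$ with $|J|\le2s$, we have $\E\,\Phi_L(\Halve(V,L))\le\Phi(V)+O(L^{-1/4})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:start}, \ref{lem:filter} and~\ref{lem:halve}]
For each guess, condition on the vector $c$ of Line~\ref{ln:avg} and scale it so that $N(c)=1$. Scaling affects neither the test nor the guarantee. Write $x_0=x_c$ and $\bar x=x_{\bar c}$. The final run has $\gamma=\eps/B$, $\gamma T=1/(B\eps)$ and $\gamma^2T=1/B^2$. By Cauchy--Schwarz,
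\begin{equation}\label{eq:sup}
x_0(i)^2\le2s|c|^2\le2s\,\kappa|c|^2\le2s\qquad\text{for all }i .
\end{equation}

\emph{Passing guesses $\Lambda\ge\lambda$ give good outputs.} By (\ref{eq:step}) and (\ref{eq:var}), $\E\|x_{t+1}\|^2\le(1-\gamma(\Lambda-\lambda)+\gamma^2)\,\E\|x_t\|^2$. Summing (\ref{eq:step}), as in Polyak--Juditsky averaging~\cite{PJ92}, gives $\gamma T\,G\bar x=x_T-x_{2T}+\gamma\sum_{t=T}^{2T-1}\xi_t$. Hence
\[ \E\|\bar x\|^2\lesssim e^{-(\Lambda-\lambda)/(B\eps)}\qquad\text{and}\qquad\E\|G\bar x\|^2\lesssim B^2\eps^2 . \]
By (\ref{eq:sup}) and Lemma~\ref{lem:inverse} in dimension one, the reciprocal of the quantity in parentheses in Line~\ref{ln:test} has expectation at most $1+2s/r\le2$. By Markov's inequality, the guess passes with probability at most $20\|\bar x\|^2$, conditionally on $\bar x$.

Summing a geometric series, the probability that some guess above $\lambda+B^2\eps$ passes is $O(B^2e^{-B})$. There are at most $B^3+1$ guesses in $[\lambda,\lambda+B^2\eps]$. For each of them, the event that it passes while $\|\bar x\|\le B^{-2}$ has probability $O(B^{-4})$, and so does the event $\|G\bar x\|\ge B^3\eps$. Thus, with probability $1-O(1/B)$, every passing guess $\Lambda\ge\lambda$ has $\bar x\ne0$,
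\[ \Lambda-\lambda\le B^2\eps,\qquad\text{and}\qquad\|(\lambda I-K)\bar x\|\le2B^5\eps\,\|\bar x\| . \]

\emph{A correct guess passes.} Chaining the three lemmas, the final subspace has $\E\,\Phi(V)\lesssim B^{-1/4}$. So with probability $1-O(B^{-1/4})$ we have $\Phi(V)<1$, that is, $H(c)<\eps/2$. In this case $\kappa|c|^2<1/2$, so $\|x_0\|^2>1/2$. For $t\le2T$, the bound $(I-M^t)^2\preceq\gamma tG$ gives
\[ \E\|x_t-x_0\|^2\le\gamma t\,\langle x_0,Gx_0\rangle+O(\gamma^2T)\lesssim1/B . \]
Hence, with probability $1-O(1/B)$, the average of $(\bar x-x_0)^2$ over the rows $i_k$ is at most $0.01$. By (\ref{eq:sup}) and Chebyshev's inequality, with probability $1-O(1/B)$ the averages of $x_0^2$ over the $i_k$ and over the $i'_k$ are both within $0.1$ of $\|x_0\|^2$. The left side of the test is then at least $(\sqrt{0.4}-0.1)^2>0.28$, and the right side is at most $0.11$.

\emph{Conclusion.} Assume the good events above. If $\lambda\ge\eps$, a correct guess passes, so the largest passing guess is at least $\lambda$ and its output is good. If $\lambda<\eps$, every guess is at least $\lambda$, so we are done unless none passes. In that last case, $|\lambda|\le\eps$ because $\lambda\ge K_{11}\ge-1/n$, and the standard basis vector $x$ satisfies $\|Kx\|\le\|x\|/\sqrt n\le\eps\|x\|$. The total failure probability is $0.001+O(B^{-1/4})\le0.01$.
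\end{proof}

\subsection{Proof of Lemma~\ref{lem:start}}

Here and in the next subsection we use the elementary inequality
\begin{equation}\label{eq:ratio}
\min\{1,a/b\}\le a+(1-b)_+\qquad(a\ge0,\ b>0).
\end{equation}
Let $Ku=\lambda u$ with $\|u\|=1$, and let $c_k=u(j_k)/(s\lambda)$. By (\ref{eq:basic}) and $\Lambda\le2\lambda$,
\[ \E x_c=u,\qquad\E\|x_c-u\|^2\le\frac1{s\lambda^2}=\E|c|^2\le\frac4{B\kappa} . \]
For $L=B^{1/8}$ we have $1/\tau=\Lambda\sqrt B$. So (\ref{eq:clip}) gives
\[ \E H_L(c)\le(\Lambda-\lambda)+\Lambda\sqrt B\cdot\frac4{B\kappa}+\frac{4\eps}B\lesssim\frac\eps{\sqrt B} . \]
Also $\E(1-N(c))_+\le2\,\E\|x_c-u\|\lesssim B^{-1/2}$. The lemma follows from (\ref{eq:ratio}). \qed

\subsection{Proof of Lemma~\ref{lem:filter}}

We may assume $\Phi_L(V)<1$. Choose $c\in V$ with $N(c)=1$ and $H_L(c)=\eps\Phi_L(V)/2$. The run has $\gamma\le\eps/L^3$ and $\kappa\gamma^2T\le L^{-7}$, so (\ref{eq:stable}) applies. By (\ref{eq:step}) and (\ref{eq:var}),
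\[ \E\|x_{t+1}\|^2\le\E\|x_t\|^2-2\gamma\,\E\langle x_t,Gx_t\rangle+O(\gamma^2). \]
Sum over $t<T$ and use $\E\|x_T\|^2\ge\|\E x_T\|^2=\|M^Tx_0\|^2$ to get
\[ \frac1T\sum_{t<T}\E\langle x_t,Gx_t\rangle\le\Big\langle x_0,\frac{I-M^{2T}}{2\tau}x_0\Big\rangle+O(\gamma)\le\langle x_0,\varphi(G)x_0\rangle+O(\gamma). \]
The last step holds because $\frac1{2\tau}(1-(1-\gamma g)^{2T})=\int_0^g(1-\gamma u)^{2T-1}du\le\varphi(g)$ for $g\in[0,2]$.

The run multiplies the old coefficients by a number in $[1-L^{-4},1]$. The new coefficients contribute $O(\kappa\gamma^2T)=O(L^{-7})$ to $\E[\kappa|c_t|^2]$. Hence, for the random time $t$,
\[ \E H(c_t)\le H_L(c)+O(\eps/L^3). \]
It remains to check that $N$ does not shrink. By (\ref{eq:clip}), $\|(I-M^t)x_0\|^2\le2\tau H_L(c)\le\tau\eps\le L^{-4}$. Also $\E\|x_t-M^tx_0\|^2\lesssim\gamma^2T\le L^{-7}$. Together with the bounds on the coefficients, this gives $\E N(c_t-c)\lesssim L^{-4}$. Since $\sqrt N$ is a norm, $\E(1-N(c_t))_+\le2\,\E\sqrt{N(c_t-c)}\lesssim L^{-2}$. Now apply (\ref{eq:ratio}). \qed

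\subsection{Proof of Lemma~\ref{lem:halve}}

We may assume $\Phi(V)<1$. By (\ref{eq:step}), $\E x_{z(c)}=h(G)x_c$, where
\[ h(g)=\frac2{\tau(m+1)}\sum_{t=1}^m\big(1-(1-\gamma g)^t\big),\qquad h'(g)=\sum_{t=1}^m\frac{2t}{m(m+1)}(1-\gamma g)^{t-1}. \]
The weights in $h'$ sum to one and give $t-1$ a mean of at most $2m/3$. For $g\in[0,2]$ we have $\gamma g\le1/2$, so Jensen's inequality gives $1\ge h'(g)\ge(1-\gamma g)^{2m/3}\ge e^{-\tau g}$. Thus $\varphi(g)\le h(g)\le g$, and the form
\[ H_*(c)=\langle x_c,h(G)x_c\rangle+\eps\kappa|c|^2\qquad\text{satisfies}\qquad H_L\le H_*\le H . \]

For the analysis, identify $V$ with $\R^d$ so that $N(y)=|y|^2$, and identify quadratic forms with symmetric matrices. Let $v$ be the least eigenvalue of $H_*$, with unit eigenvector $y_*$. Then $0\le v\le\eps\Phi(V)/2$. We must show that the returned subspace contains a vector whose Rayleigh quotient for $H_*$ is close to $v$.

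Let $C:\R^d\to\R^{|J|}$ be the inclusion of $V$ and let $Xy=x_{Cy}$, so that $X^*X+\kappa C^\T C=I$. Write $X(i)\in\R^d$ for the $i$-th row of $X$. It equals $C^\T$ applied to a vector in $[-1,1]^{|J|}$, so
\begin{equation}\label{eq:rows}
|X(i)|^2\le X(i)^\T(\kappa C^\T C)^{-1}X(i)\le|J|/\kappa\le\omega,\qquad\text{where }\omega:=2L/\Lambda^2 .
\end{equation}
Let $\rho=1/p-1$ and $\rho'=1/p'-1$. For both choices of $(p,p')$ we have $\rho\le\rho'$ and
\begin{equation}\label{eq:params}
\gamma^2m\max\{\kappa,\rho\}\le1,\qquad\frac{\rho\,d}{\kappa\tau^2}\le1,\qquad\frac{\rho'(1+\rho')\,d}{\kappa}\le\omega .
\end{equation}
Indeed, $\gamma^2m\le1/(\kappa L^{15})$ and $\rho\le L^{15}$, and either $\rho=\rho'=0$ or $d\eps^2\le L^{-100}$.

\subsubsection{Accuracy of the Estimates}

\begin{claim}\label{cl:N}
There is an event $\mathcal E$ of probability $1-O(1/L)$, determined by the first sampled inner product, on which $\hat N\succ0$ and such that $S=\hat N+\hat N^{-1}-2I$ satisfies $\E[\mathbf 1_{\mathcal E}S]\preceq O(L^{-2})I$.
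\end{claim}

\begin{proof}
Let $N_0=\kappa C^\T C+\frac1{m'}\sum_kX(i_k)X(i_k)^\T$ be the estimate that exact evaluations would give. Then $\E N_0=I$. By (\ref{eq:rows}) and Lemma~\ref{lem:inverse}, $\E N_0^{-1}\preceq(1+2L^{-10})I$. Let $\mathcal E$ be the event
\[ \|N_0^{-1/2}(\hat N-N_0)N_0^{-1/2}\|\le L^{-2}. \]
On $\mathcal E$ we have $S\preceq(1+2L^{-2})(N_0+N_0^{-1})-2I$. The right side is always positive semidefinite, and its expectation is at most $O(L^{-2})I$.

It remains to bound $\Pr[\mathcal E]$ when $p'<1$. Condition on the rows $i_k$, and let $A'$ be the $m'\times|J|$ matrix of the corresponding entries of $A$. The two sets of evaluations replace $A'$ by $A'+\Xi_1$ and $A'+\Xi_2$, where all entries of $\Xi_1,\Xi_2$ are independent, mean-zero and bounded by $1/p'$. The matrices $P=CN_0^{-1/2}$ and $U=A'P/\sqrt{m'}$ have norm at most $1$, because $U^\T U+\kappa P^\T P=I$. The matrix defining $\mathcal E$ is the symmetric part of
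\[ \frac{U^\T\Xi_2P+P^\T\Xi_1^\T U}{\sqrt{m'}}+\frac{(\Xi_1P)^\T\Xi_2P}{m'} . \]
Since $d\le m'$, Fact~\ref{fact:net} gives $\E\|\Xi_1P\|\lesssim\sqrt{m'}/p'$. Now apply Fact~\ref{fact:net} with $r=d$ to each term, conditioning on $\Xi_1$ for the last. The expected norm is $O(p'^{-2}\sqrt{d/m'})=O(L^{-17})$, and Markov's inequality finishes the proof.
\end{proof}

Let $R$ be the $d\times d$ matrix with $y^\T Ry'=[Cy,z(Cy')]_2-\langle Xy,h(G)Xy'\rangle$. Then $\hat H-H_*=(R+R^\T)/2$, and $R$ is independent of the first sampled inner product.

\begin{claim}\label{cl:H}
We have $\E[R^\T R]\preceq O(\eps^2/L^2)\,I$ and $\E|R^\T y_*|^2\lesssim\eps^2/L^2$.
\end{claim}

\begin{proof}
Let $C_t$, $X_t$ and $Z$ be the linear maps sending $y$ to $c_t$, $x_t$ and $x_{z(c)}$ for the run started from $c=Cy$. Split $R=R_1+R_2$, where $R_1=X^*(Z-\E Z)$ is the error of the run and $R_2$ is the error of the sampled inner product.

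\emph{The iterates.} By (\ref{eq:stable}) and (\ref{eq:params}), $\E[\|X_ty\|^2+\kappa|C_ty|^2]\lesssim|y|^2$. In particular, $\rho\,\E\|C_t\|_F^2\lesssim\rho d/\kappa\le\omega$. We show that
\begin{equation}\label{eq:pointwise}
u_t:=\max_i\E|X_t(i)|^2\lesssim\omega .
\end{equation}
Since $M-(1-\gamma\Lambda)I=\gamma K$, we can write $M^t=(1-\gamma\Lambda)^tI+KP_t$ with $\|P_t\|\le\gamma t\le\tau$. By (\ref{eq:basic}), the $i$-th row of $\E X_t=M^tX$ has norm at most $|X(i)|+\tau\le2\sqrt\omega$. For the variance due to step $r<t$, apply (\ref{eq:var}) with $Ff=(M^{t-1-r}f)(i)$ and sum over an orthonormal basis of $\R^d$. The matrix $M^{t-1-r}A$ is symmetric, so $\E_j[(Fa_j)^2]=\|M^{t-1-r}a_i\|^2\le1$. We obtain
\[ u_t\le4\omega+\gamma^2\sum_{r<t}\big(u_r+O(\omega)\big). \]
As $\gamma^2m\le1$, this implies (\ref{eq:pointwise}).

\emph{The error $R_1$.} Unrolling (\ref{eq:step}) gives
\[ (Z-\E Z)y=-\frac2m\sum_{t=0}^{m-1}Q_t\xi_t,\qquad\text{where }Q_t=\frac1{m+1}\sum_{r=0}^{m-t-1}M^r . \]
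Here $0\preceq Q_t\preceq I$ and $0\preceq Q_tG\preceq\min\{G,1/\tau\}$, where the minimum is applied to eigenvalues. Since $K=\Lambda I-G$, we get $\|KQ_t\|\le2/\tau$. By (\ref{eq:basic}), $|X^*Q_ta_j|\le1$ for every $j$, and $\E_j|X^*Q_ta_j|^2=\tr(X^*Q_tK^2Q_tX)\le4d/\tau^2$. For a unit vector $y$, applying (\ref{eq:var}) with $F=X^*Q_t$ and then (\ref{eq:params}) gives
\[ \E|R_1y|^2\lesssim\frac1m\Big(1+\frac{\rho\,d}{\kappa\tau^2}\Big)\lesssim\frac1m\le\frac{\eps^2}{L^2} . \]
For the transpose, we use that $x_*=Xy_*$ has low energy. By (\ref{eq:clip}), $\min\{g,1/\tau\}^2\le2h(g)/\tau$, so
\[ \|KQ_tx_*\|^2\le2\Lambda^2+2\|Q_tGx_*\|^2\le2\Lambda^2+4v/\tau\lesssim\Lambda^2L^4 . \]
Apply (\ref{eq:var}) with $Ff=\langle x_*,Q_tf\rangle$, for which $Fa_j=(KQ_tx_*)(j)$. Summing over an orthonormal basis of $\R^d$ and using (\ref{eq:pointwise}),
\[ \E|R_1^\T y_*|^2\lesssim\frac{\omega\,\Lambda^2L^4}m\lesssim\frac{\eps^2}{L^2} . \]

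\emph{The error $R_2$.} Let $Y$ be either $X$ or $\tau Z$, and let $C_Y$ be its coefficient map. Since $\tau Z=\frac2{m+1}\sum_t(X-X_t)$, in both cases
\[ \max_i\E|Y(i)|^2\lesssim\omega\qquad\text{and}\qquad\E\big[\|Yy\|^2+\kappa|C_Yy|^2\big]\lesssim|y|^2 . \]
The second bound implies $\E\,\E_i|Y(i)|^2\lesssim d$ and $\E\|C_Y\|_F^2\lesssim d/\kappa$. Fix a unit vector $y$. Given the run, each of $\tau R_2y$ and $\tau R_2^\T y$ is a centered average of $m'$ independent copies of $\tilde Y(i)\,\big(\tilde Y'(i)^\T y\big)$. Here $(Y,Y')$ is $(X,\tau Z)$ or $(\tau Z,X)$, and the tildes denote independent $p'$-evaluations. One of $Y,Y'$ is deterministic, so the second moment of one copy is at most
\[ \E\,\E_i\Big[\big(|Y(i)|^2+\rho'\|C_Y\|_F^2\big)\big((Y'y)(i)^2+\rho'|C_{Y'}y|^2\big)\Big]\lesssim\omega+\frac{\rho'd}\kappa+\Big(d+\frac{\rho'd}\kappa\Big)\frac{\rho'}\kappa\lesssim\omega, \]
by (\ref{eq:params}). Hence $\E|R_2y|^2$ and $\E|R_2^\T y|^2$ are both $O(\omega/(\tau^2m'))=O(\eps^2/L^2)$.
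\end{proof}

\subsubsection{The Returned Subspace}

Let $Q=H_*-vI$, so that $Q\succeq0$ and $Qy_*=0$. Define the total error $D$ by
\[ \hat H-v\hat N=Q+D,\qquad\text{that is,}\qquad D=\tfrac12(R+R^\T)-v(\hat N-I). \]
On the event $\mathcal E$, let $W=\hat N^{-1/2}$. Then $S=(\hat N^{1/2}-W)^2\succeq0$, and Claim~\ref{cl:N} gives $\E[\mathbf 1_{\mathcal E}W^2]\preceq3I$. We have
\[ |WDy_*|\le\tfrac12|W(R+R^\T)y_*|+\eps\sqrt{y_*^\T Sy_*},\qquad\|WDW\|_1\le\|W\|_F\big(\|RW\|_F+\eps\sqrt{\tr S}\big). \]
By Claims~\ref{cl:N} and~\ref{cl:H}, independence and Cauchy--Schwarz, these have expectations $O(\eps/L)$ and $O(\eps d/L)$ on $\mathcal E$. By Markov's inequality, with probability $1-O(L^{-1/2})$ the event $\mathcal E$ holds and
\begin{equation}\label{eq:good}
|WDy_*|\le\Delta,\qquad\|WDW\|_1\le\Delta d,\qquad y_*^\T\hat Ny_*+y_*^\T\hat N^{-1}y_*\le3 .
\end{equation}
When $d\le L^{1/4}$, we may include the event $\tr S\le1$ as well, which implies $\|\hat N\|\le3$. Fix an outcome with these properties.

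\paragraph{Case 1: $d\le L^{1/4}$.} We have $\theta_1-v\le y_*^\T Dy_*/y_*^\T\hat Ny_*\le\Delta d$. Hence $Q(\psi_1)=\theta_1-v-\psi_1^\T D\psi_1\le2\Delta d$. Since $|\psi_1|^2\ge1/3$, we get $H_*(\psi_1)/|\psi_1|^2\le v+6\eps L^{-1/4}$.

\paragraph{Case 2: $d>L^{1/4}$.} Here $k\ge d/5$, as $B$ is large. Let $\delta_i=\psi_i^\T D\psi_i$ and write $y_*=\sum_i\alpha_i\psi_i$. The vectors $\hat N^{1/2}\psi_i$ are orthonormal, and $(\hat H-v\hat N)y_*=Dy_*$. So (\ref{eq:good}) gives
\[ \sum_i|\delta_i|\le\Delta d,\qquad\sum_i\alpha_i^2(\theta_i-v)^2\le\Delta^2,\qquad\sum_i\alpha_i^2\le3,\qquad\sum_i(y_*^\T\psi_i)^2\le3 . \]
Summing $0\le Q(\psi_i)=\theta_i-v-\delta_i$ over $i\le k$ shows that $\theta_k\ge v-5\Delta$. Let $\Theta=\theta_k-v+6\Delta\ge\Delta$. For $i>k$, both $\Theta$ and $w_i$ lie between $\Delta$ and $\theta_i-v+6\Delta$, and $Q(\psi_i)\le w_i+\Theta+|\delta_i|$. Setting $b=(\sqrt{w_i}\,\alpha_i)_{i>k}$, we deduce
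\begin{equation}\label{eq:balance}
|b|^2\le\frac1\Theta\sum_{i>k}\alpha_i^2(\theta_i-v+6\Delta)^2\lesssim\frac{\Delta^2}\Theta,\qquad\sum_{i>k}\frac{Q(\psi_i)}{w_i}\le\frac{3d\,\Theta}\Delta .
\end{equation}
Let $\sigma_j=(\sigma_{ij})_{i>k}$. The returned subspace contains
\[ y=\sum_{i\le k}\alpha_i\psi_i+\frac1k\sum_{j=1}^k(\sigma_j^\T b)\,g_j . \]
The vector $\sigma_j\sigma_j^\T b$ has mean $b$ and covariance $|b|^2I+bb^\T\preceq2|b|^2I$. Therefore $\E y=y_*$, and every positive semidefinite form $P$ satisfies
\[ \E\,P(y-y_*)\le\frac{2|b|^2}k\sum_{i>k}\frac{P(\psi_i)}{w_i} . \]
Taking $P=Q$ and using (\ref{eq:balance}) gives $\E\,Q(y)=\E\,Q(y-y_*)\lesssim\Delta$. Taking $P=y_*y_*^\T$ gives $\E(y_*^\T y-1)^2\lesssim1/d$. So with probability $1-O(1/d)$ we have $|y|\ge1/2$, and then $H_*(y)/|y|^2\le v+4Q(y)$.

\medskip
In both cases, $H_L\le H_*$ and $\Phi_L\le1$ yield $\E\,\Phi_L(\Halve(V,L))\le2v/\eps+O(L^{-1/4})$. Since $2v/\eps\le\Phi(V)$, this proves Lemma~\ref{lem:halve}. \qed

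\section{Lower Bound}

For $\beta\in[0,1]$, define the distribution $\mathcal D_\beta$ as follows. Draw $\sigma\in\{-1,1\}^n$ uniformly. Let $A$ be symmetric with zero diagonal, where the entries $A_{ij}\in\{-1,1\}$ for $i<j$ are independent given $\sigma$ and have mean $\beta\sigma_i\sigma_j$.

\begin{lemma}\label{lem:adaptive}
Let $\beta^2\sqrt q$ be at most a small enough constant, and let $q\le\binom n2$. Every adaptive algorithm making at most $q$ queries to $A$ satisfies the following.
\begin{itemize}
\item Its transcripts under $\mathcal D_\beta$ and $\mathcal D_0$ are at total variation distance $O((\beta^2\sqrt q)^{3/2})$.
\item If it outputs a sign $\hat s$, then for any fixed $a\ne b$, we have $|\E_{\mathcal D_\beta}[\hat s\,\sigma_a\sigma_b]|=O((\beta^2\sqrt q)^{1/2})$.
\end{itemize}
\end{lemma}

By averaging and padding, we may assume that the algorithm is deterministic and queries exactly $q$ distinct edges $e_1,\dots,e_q$ of the complete graph on $[n]$. Let $Q_t=\{e_1,\dots,e_t\}$ and $Q=Q_q$. For an edge set $F$, let $\partial F$ be its set of odd-degree vertices. Write $\E_0$ for expectation under $\mathcal D_0$. Under $\mathcal D_0$, the answers $A_{e_t}$ are independent uniform signs, and $e_t$ is determined by the earlier answers.

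\subsection{Reduction to Online Selection}

For $S\subseteq[n]$, write $\sigma_S=\prod_{i\in S}\sigma_i$. Define a function of the transcript by
\[ P_S(t)=\E_\sigma\Big[\sigma_S\prod_{r\le t}(1+\beta A_{e_r}\sigma_{e_r})\Big],\qquad\sigma\text{ uniform}. \]
For any function $f$ of the transcript,
\begin{equation}\label{eq:lr}
\E_{\mathcal D_\beta}[f\,\sigma_S]=\E_0[f\,P_S(q)] .
\end{equation}

\begin{definition}[Selectors]
A \emph{selector} is a randomized rule which sees $e_1,\dots,e_q$ in order, and decides irrevocably whether to take each edge as it arrives. For a fixed edge sequence, let $\pi(F)$ be the probability that the set of edges taken is exactly $F$. With $\eta=7\beta^2$, the \emph{cost} of a family $\mathcal F$ of subsets of $Q$ is
\[ \sum_{F\in\mathcal F}\eta^{4|F|/3}\,\pi(F)^{-1/3} . \]
\end{definition}

\begin{lemma}\label{lem:holder}
Let $\mathcal F_S$ be the family of nonempty $F\subseteq Q$ with $\partial F=S$. Suppose that for some selector, $\mathcal F_S$ has cost at most $\alpha$ on every edge sequence. Then $\E_0[P_S(q)^2]\le\mathbf 1\{S=\emptyset\}+\alpha^{3/4}$.
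\end{lemma}

\begin{proof}
For every $U\subseteq[n]$, we have $P_U(0)=\mathbf 1\{U=\emptyset\}$ and $P_U(t)=P_U(t-1)+\beta A_{e_t}P_{U\triangle e_t}(t-1)$. Define
\[ \zeta_U(t)=\frac{P_U(t)^2}{P_U(t-1)^2+\eta\,P_{U\triangle e_t}(t-1)^2},\qquad W_F=\prod_{t=1}^q\zeta_{\partial(F\cap Q_t)}(t), \]
with $0/0=0$. Expanding $P_U(t)^2=\zeta_U(t)\big(P_U(t-1)^2+\eta P_{U\triangle e_t}(t-1)^2\big)$ from $t=q$ down to $t=1$ gives the identity
\[ P_S(q)^2=\sum_{F\subseteq Q:\ \partial F=S}\eta^{|F|}\,W_F . \]
Bonami's two-point inequality~\cite{Bon70} states that $\frac12\big((x+y)^8+(x-y)^8\big)\le(x^2+7y^2)^4$, as one checks by comparing coefficients. Hence, given the first $t-1$ answers, $\zeta_U(t)^4$ has conditional expectation at most $1$ for every $U$.

Fix the selector's coins, and let $F$ be the set it takes. The set $F\cap Q_t$ is determined by the first $t-1$ answers. So the partial products of $W_F^4$ form a supermartingale, and $\E_0W_F^4\le1$. In the same way, $\E_0W_\emptyset\le1$. Averaging over the coins gives $\E_0\sum_{F\subseteq Q}\pi(F)W_F^4\le1$. By H\"older's inequality,
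\[ \E_0\sum_{F\in\mathcal F_S}\eta^{|F|}W_F\le\Big(\E_0\sum_{F\in\mathcal F_S}\pi(F)W_F^4\Big)^{1/4}\Big(\E_0\sum_{F\in\mathcal F_S}\eta^{4|F|/3}\pi(F)^{-1/3}\Big)^{3/4}\le\alpha^{3/4}. \qedhere \]
\end{proof}

\subsection{Selecting Paths and Cycles}

Let $\Gamma=2(2q)^{2/3}$ and $z=8\Gamma\eta^{4/3}=O((\beta^2\sqrt q)^{4/3})$. We may assume $z\le1/4$.

\begin{lemma}\label{lem:selector}
There is a selector for which $\mathcal F_\emptyset$ always has cost $O(z^3)$. There is a selector for which $\mathcal F_{\{a,b\}}$ always has cost $O(z)$, for all $a\ne b$.
\end{lemma}

\begin{proof}
The \emph{type} of an oriented simple path in $Q$ is a binary tree with one node per edge. Its root is the last-queried edge of the path. Its left and right subtrees are the types of the (possibly empty) subpaths before and after that edge.

For each nonempty binary tree $\mathcal T$ we define a selector recursively. On taking its last edge, the selector may \emph{finish} with an ordered pair of vertices. Let $\deg_t(b)$ be the degree of $b$ in $Q_t$.
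\begin{itemize}
\item \emph{Single node.} Take $e_t$ for a uniform $t\in[q]$, and finish with its endpoints in random order.
\item \emph{Left subtree only.} Run the selector of the subtree. If it finishes with $(a,i)$, take at most one later edge $e_t=\{i,b\}$, each with probability $\deg_t(b)/(2q)$, and finish with $(a,b)$. These probabilities sum to at most $1$ because the vertices $b$ are distinct. The choice can be made online, by comparing their partial sums with one uniform number in $[0,1]$.
\item \emph{Right subtree only.} This is the mirror image of the previous case.
\item \emph{Both subtrees.} Run their selectors independently. If they finish with $(a,i)$ and $(j,b)$, and the edge $\{i,j\}$ arrives afterwards, take it and finish with $(a,b)$.
\end{itemize}

Fix the edge sequence. For a path $P$ of type $\mathcal T$ from $a$ to $b$, let $\pi_{\mathcal T}(P)$ be the probability that this selector takes exactly $P$ and finishes with $(a,b)$. Let $R^{\mathcal T}_{ab}$ be the sum of $\pi_{\mathcal T}(P)^{-1/3}$ over all such $P$. Writing $\|\cdot\|_3$ for the entrywise $\ell_3$ norm, we claim that
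\begin{equation}\label{eq:tree}
\|R^{\mathcal T}\|_3\le\Gamma^{|\mathcal T|} .
\end{equation}
For a single node there are $2q$ nonzero entries, each equal to $(2q)^{1/3}$, so (\ref{eq:tree}) holds.

Suppose that $\mathcal T$ has only a left subtree, with matrix $R'$. List the neighbors of $b$ in $Q$ as $i_1,i_2,\dots$ in order of arrival. By H\"older's inequality and $\sum_{k\le d}k^{-1/2}\le2\sqrt d$,
\[ R^{\mathcal T}_{ab}\le\sum_{k\le\deg_q(b)}R'_{a,i_k}\Big(\frac{2q}k\Big)^{1/3}\le\|R'_{a,\cdot}\|_3\,\big(8q\deg_q(b)\big)^{1/3} . \]
Cubing and summing over $a$ and $b$ gives $\|R^{\mathcal T}\|_3^3\le16q^2\|R'\|_3^3\le\Gamma^3\|R'\|_3^3$. The mirror case is the same. If there are two subtrees, with matrices $R'$ and $R''$, then
\[ R^{\mathcal T}_{ab}\le\sum_{(i,j):\,\{i,j\}\in Q}R'_{ai}R''_{jb}\le(2q)^{2/3}\,\|R'_{a,\cdot}\|_3\,\|R''_{\cdot,b}\|_3, \]
so $\|R^{\mathcal T}\|_3\le\Gamma\|R'\|_3\|R''\|_3$. This proves (\ref{eq:tree}) by induction.

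\emph{Paths.} There are at most $4^m$ binary trees with $m$ nodes. The \emph{path selector} runs the selector of $\mathcal T$ with probability $8^{-|\mathcal T|}$, and takes nothing with the remaining probability. Let $R^{(m)}=\sum_{|\mathcal T|=m}2^mR^{\mathcal T}$, so that $\|R^{(m)}\|_3\le(8\Gamma)^m$. The simple paths from $a$ to $b$ have cost at most
\[ \sum_{m\ge1}\eta^{4m/3}R^{(m)}_{ab}\le\sum_{m\ge1}z^m\le2z . \]

\emph{Cycles.} The \emph{cycle selector} runs the path selector and, if it finishes with $(a,b)$, also takes $\{a,b\}$ should that edge arrive later. Every simple cycle consists of its last-queried edge and a path with $m\ge2$ edges. So, by H\"older's inequality, the simple cycles have cost at most
\[ \sum_{m\ge2}\eta^{4(m+1)/3}\sum_{(a,b):\,\{a,b\}\in Q}R^{(m)}_{ab}\le\sum_{m\ge2}\eta^{4(m+1)/3}(2q)^{2/3}(8\Gamma)^m\le2z^3 . \]

\emph{General edge sets.} Draw $k\ge0$ with probability $2^{-k-1}$, run $k$ independent cycle selectors, and take the union of their edges. Every $F\in\mathcal F_\emptyset$ is an edge-disjoint union of some number $k\ge1$ of simple cycles. It is selected with probability at least $2^{-k-1}$ times the product of their probabilities. Thus $\mathcal F_\emptyset$ has cost at most $\sum_{k\ge1}2^{(k+1)/3}(2z^3)^k=O(z^3)$.

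Every $F\in\mathcal F_{\{a,b\}}$ is an edge-disjoint union of a simple path from $a$ to $b$ and $k\ge0$ simple cycles. Adding one independent path selector gives cost at most $2z\sum_{k\ge0}2^{(k+1)/3}(2z^3)^k=O(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adaptive}]
By (\ref{eq:lr}), $P_\emptyset(q)$ is the likelihood ratio of the transcript. Lemmas~\ref{lem:holder} and~\ref{lem:selector} bound its variance under $\mathcal D_0$ by $O(z^{9/4})=O((\beta^2\sqrt q)^3)$, which gives the first item. They also give $\E_0[P_{\{a,b\}}(q)^2]=O(z^{3/4})=O(\beta^2\sqrt q)$. The second item follows from (\ref{eq:lr}) and Cauchy--Schwarz.
\end{proof}

\subsection{Putting Everything Together: Proofs of Theorem~\ref{thm:lb} and Corollary~\ref{cor}}

Let $\beta=100\eps$. A symmetric matrix with independent, centered, bounded entries on and above the diagonal has norm $O(\sqrt n)$ with probability $1-e^{-\Omega(n)}$~\cite[Section 4.4]{Ver18}. Since $n\ge C/\eps^2$, with probability at least $0.99$ we have $\|A\|_2\le\eps n$ under $\mathcal D_0$. Likewise, with probability at least $0.99$ under $\mathcal D_\beta$,
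\begin{equation}\label{eq:planted}
\|A-\beta\sigma\sigma^\T\|_2\le\eps n\qquad\text{and}\qquad(\mathbf 1^\T\sigma)^2\le\eps n^2 .
\end{equation}
When (\ref{eq:planted}) holds, $\|A\|_2=\lambda_{\max}(A)\ge99\eps n$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run the algorithm on $A\sim\mathcal D_\beta$, and suppose that it succeeds and (\ref{eq:planted}) holds. Then $\beta(x^\T\sigma)^2/|x|^2\ge\beta n-3\eps n$, so $(x^\T\sigma)^2\ge0.97n|x|^2$. By Cauchy--Schwarz, $x(i)\sigma_i$ has the same sign as $x^\T\sigma$ for at least $0.97n$ indices $i$. Hence, for a uniformly random pair $a\ne b$, the sign of $x(a)x(b)$ equals $\sigma_a\sigma_b$ with overall probability at least $(2/3-0.01)\cdot0.94>0.6$. Fix a pair for which this probability is at least $0.6$. Computing $x(a)$ and $x(b)$ takes $q_p+2q_q$ queries, so the second item of Lemma~\ref{lem:adaptive} gives $q_p+2q_q=\Omega(1/\eps^4)$.
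\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds are Theorem~\ref{thm:main} and the $O(1/\eps^4)$-query algorithm of~\cite{He26}. By the first item of Lemma~\ref{lem:adaptive}, it suffices to show that each task distinguishes $\mathcal D_0$ from $\mathcal D_\beta$. For $\lambda_{\max}(A)$, this follows from the bounds above.

For max-cut, take the graph whose edges are the pairs with $A_{ij}=-1$. The cut defined by $x\in\{-1,1\}^n$ has size
\[ \tfrac18\big(n^2-(\mathbf 1^\T x)^2-\mathbf 1^\T A\mathbf 1+x^\T Ax\big). \]
If $\|A\|_2\le\eps n$, this is at most $(1+2\eps)n^2/8$ for every $x$. If (\ref{eq:planted}) holds, it is at least $(1+96\eps)n^2/8$ for $x=\sigma$. The two values differ by more than $2\eps n^2$.
\end{proof}

\end{document}
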